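\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{subthm}{Theorem}
\renewcommand{\thesubthm}{B\arabic{subthm}}

\title{Lefschetz numbers, genus-two pseudo-Anosov maps and the cinquefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber, Reinoso and Wang proved that the pseudo-Anosov monodromy of a hyperbolic fibered knot of genus two in $S^3$ has an interior fixed point whenever its fractional Dehn twist coefficient is nonzero. They deduced that knot Floer homology detects $T(2,5)$. We give a short proof of their theorem by counting fixed points with the Lefschetz formula. It uses no train tracks, no braids, and no enumeration of singularity types.
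\end{abstract}

\section{Introduction}

The knot Floer homology of a fibered knot limits the number of fixed points of its monodromy. Baldwin, Hu and Sivek \cite{BHS} used this principle to turn the detection problem for the cinquefoil into a problem in surface dynamics, which Farber, Reinoso and Wang then solved. This paper gives a simpler solution, and so a simpler proof of the following result.

\begin{mainthm}[\cite{FRW}]\label{thmA}
A knot $K\subset S^3$ for which $\HFK(K;\qq)$ and $\HFK(T(2,5);\qq)$ are isomorphic as bigraded vector spaces is $T(2,5)$. Consequently, every L-space knot of genus two in $S^3$ is $T(2,5)$.
\end{mainthm}

Here an L-space knot is one with a positive L-space surgery. The dynamical problem concerns the following property.

\begin{defn}
The monodromy of a hyperbolic fibered knot $K$ with fiber $S$ is freely isotopic to a pseudo-Anosov map $\psi$. As in \cite{FRW}, we call $K$ \emph{fixed point free} when $\psi$ moves every interior point of $S$.
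\end{defn}

\begin{mainthm}[\cite{FRW}]\label{thmB}
No hyperbolic fibered knot $K\subset S^3$ of genus two with fractional Dehn twist coefficient $c(K)\neq0$ is fixed point free.
\end{mainthm}

The passage from Theorem \ref{thmB} to Theorem \ref{thmA} is the same as in \cite{FRW}. By \cite[Lemmas 3.2--3.4 and Theorem 3.5]{BHS}, a knot $K\ne T(2,5)$ with the bigraded knot Floer homology of $T(2,5)$ is hyperbolic, fibered of genus two and fixed point free, and has $c(K)>0$. Theorem \ref{thmB} rules this out. Every genus-two L-space knot has that knot Floer homology, by \cite[Theorem 1.2]{OS} and \cite[Corollary 9]{HW}.

The main step in our proof of Theorem \ref{thmB} is an inequality on the closed surface.

\begin{mainthm}\label{thmC}
Let $\varphi$ be an orientation-preserving pseudo-Anosov map of the closed genus-two surface $\Sigma$ with non-orientable invariant foliations. Suppose that $\varphi$ has exactly one fixed point, and that it permutes the prongs there nontrivially. Then its action on $H_1(\Sigma;\zz)$ satisfies $\det(I-\varphi_*)\geq2$.
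\end{mainthm}

\subsection{Relation to earlier work}

The proof of Theorem \ref{thmB} in \cite{FRW} passes to a $5$-braid with unknotted closure and treats two singularity types. For one, it invokes the classification of genus-two maps of least dilatation. For the other, it develops a splitting theory to reduce to a single train track, classifies the relevant maps of that track by a long case analysis, and identifies the resulting braid closures. Reinoso \cite{R} extended this method to further strata. Between them, those two papers list the maps appearing in Theorem \ref{thmC}. What is new here is a proof of the inequality that needs no list. We neither use nor recover their classifications.

Several ingredients are borrowed. Capping off the fiber and using the hyperelliptic involution come from \cite{BHS}. Lemma \ref{charpoly} is the computation in \cite[Section 3]{FRW}, where the dilatation is also used as a root of the Alexander polynomial in the orientable case; see \cite{Guo} for a recent use of the same obstruction. Lanneau and Thiffeault \cite{LT} compare the Lefschetz numbers of the two lifts of a map to its orientation cover. We make such a comparison on a different double cover, which is a sphere. Finally, Lemma \ref{brouwer} is the period-two case of a classical lemma of Brouwer; compare \cite{Br}.

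\subsection{Outline of the proof of Theorem \ref{thmB}}

A counterexample would give a pseudo-Anosov map $\varphi$ of $\Sigma$ with $\det(I-\varphi_*)=\pm1$ and a single fixed point, where the prongs are shifted by one step (Section \ref{background}). If the foliations are orientable, the Alexander polynomial must have a negative root, and it has none (Section \ref{orientable}).

If they are not orientable, we apply Theorem \ref{thmC}, which is proved in Section \ref{nonorientable}. In genus two, orienting a leaf amounts to choosing a square root of a coordinate on the sphere $\Sigma/\iota$, where $\iota$ is the hyperelliptic involution. These square roots form another sphere. The Lefschetz formula there, together with Brouwer's lemma, shows that every new fixed point of $\iota\varphi^2$ has index $-1$. If $\det(I-\varphi_*)\le1$, the Lefschetz number of $\iota\varphi^2$ leaves no room for such points, and $\iota\varphi^2$ inherits all the hypotheses on $\varphi$. Repeating the argument bounds the number of fixed points of $\varphi^{2^k}$ independently of $k$, which is impossible.

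\section{Background}\label{background}

All surfaces are oriented, and all homeomorphisms preserve orientation.

\subsection{Pseudo-Anosov maps and fixed point indices}

We use the flat description of a pseudo-Anosov map $\varphi$ of a closed surface \cite{FLP,FM}. There are a complex structure, a holomorphic quadratic differential $q$ and a number $\lambda>1$ such that $\varphi$ permutes the zeros of $q$ and has derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$ in the charts where $q=dz^2$. The invariant foliations are orientable exactly when $q$ is the square of a holomorphic $1$-form. On the sphere we use the same terminology, but allow $q$ to have simple poles, which the map also permutes.

A \emph{prong} at a point is a germ of an open horizontal ray issuing from it. A simple pole has one prong, a regular point has two, and a zero of order $d$ has $d+2$. At a fixed point, $\varphi$ acts on the prongs by a cyclic shift, and we call the point \emph{rotated} if this shift is nontrivial. We need three standard facts.

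\begin{itemize}
\item[(F1)] The fixed points of a pseudo-Anosov map are isolated. A fixed point with $k\geq1$ prongs has index $1$ if it is rotated, and index $1-k$ otherwise (see e.g.\ \cite[Section 2]{TZ}).
\item[(F2)] If a homeomorphism $g$ of a closed connected surface has isolated fixed points, their indices sum to $2-\tr(g_*|H_1)$. On a sphere the sum is therefore $2$. This is the Lefschetz formula.
\item[(F3)] If $\varphi$ is pseudo-Anosov, the number of fixed points of $\varphi^m$ tends to infinity with $m$. This follows from the existence of a Markov partition with primitive transition matrix \cite[Expos\'es 9 and 10]{FLP}.
\end{itemize}

The case of Brouwer's lemma that we need also follows from (F2).

\begin{lem}[Brouwer]\label{brouwer}
Let $H$ be a homeomorphism of the plane whose fixed points are isolated. If $H$ interchanges two distinct points, then it has a fixed point of positive index.
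\end{lem}
\begin{proof}
Extend $H$ to the sphere by fixing $\infty$. The double cover branched over the two interchanged points is again a sphere, and $H$ has two lifts to it. Take the lift that swaps the two preimages of $\infty$. It also swaps the two ramification points. Near each of its fixed points it is therefore conjugate to $H$ near a fixed point in the plane. By (F2), one of them has positive index.
\end{proof}

\subsection{The closed surface of genus two}\label{genustwo}

Let $\varphi$ be a pseudo-Anosov map of the closed genus-two surface $\Sigma$, with quadratic differential $q$. The Riemann surface $\Sigma$ is a curve $y^2=P(s)$ with $\deg P=6$. Its hyperelliptic involution $\iota(s,y)=(s,-y)$ is the only holomorphic involution with six fixed points, and acts by $-1$ on $H_1(\Sigma)$ and on holomorphic $1$-forms.

The holomorphic $1$-forms are $L(s)\,ds/y$ with $\deg L\le1$, and the holomorphic quadratic differentials are $Q(s)\,ds^2/y^2$ with $\deg Q\le2$. Factoring $Q$ gives
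\begin{equation}\label{factor}
q=\omega_1\omega_2
\end{equation}
for holomorphic $1$-forms $\omega_1,\omega_2$. In particular $\iota^*q=q$. The involution $\varphi\iota\varphi^{-1}$ thus has derivative $\pm I$ in flat charts, so it is holomorphic. It has six fixed points, so it equals $\iota$. Hence \emph{$\varphi$ commutes with $\iota$}.

\begin{defn}
We call $\varphi$ \emph{solitary} if it has exactly one fixed point and that point is rotated. We write $a(\varphi)=\det(I-\varphi_*)\in\zz$.
\end{defn}

\begin{lem}\label{charpoly}
If $\varphi$ is solitary and $a=a(\varphi)$, then $\varphi_*$ has characteristic polynomial
\[
\chi(t)=t^4-t^3+at^2-t+1 .
\]
\end{lem}
\begin{proof}
By (F1) and (F2), $\tr\varphi_*=1$. Since $\varphi_*$ is symplectic, $\chi$ is palindromic. Its middle coefficient is then $\chi(1)=a$.
\end{proof}

\subsection{Fibered knots and fractional Dehn twists}

Let $K\subset S^3$ be a hyperbolic fibered knot with fiber $S$, and suppose that each invariant foliation of $\psi$ has $n$ prongs at $\partial S$. Then $c(K)=k/n$ for an integer $k$, and $\psi$ shifts these prongs by $k$ steps.

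\begin{thm}[Gabai, Gabai--Oertel]\label{gabai}
If $c(K)\ne0$, then $k=\pm1$ and $n\geq2$.
\end{thm}

Indeed, $|k|\geq2$ would give an essential lamination in $S^3$, which has none \cite[Theorems 5.3 and 6.1]{GO}, and Gabai's bound $|c(K)|\le1/2$ is contained in \cite[Theorem 4.5]{KR}. See also the proof of \cite[Lemma 3.3]{BHS}.

\begin{cor}\label{cap}
Suppose that $K$ has genus two, is fixed point free, and has $c(K)\neq0$. Collapse $\partial S$ to a point $p$. Then $\psi$ induces a solitary pseudo-Anosov map $\varphi$ of $\Sigma=S/\partial S$ which shifts the prongs at $p$ by one step and has $a(\varphi)=\pm1$.
\end{cor}
\begin{proof}
Since $n\geq2$, the induced map is pseudo-Anosov, with $n$ prongs at $p$ \cite[Section 2]{BHS}. Its only fixed point is $p$, and the shift by $k=\pm1$ is nontrivial. The characteristic polynomial of $\varphi_*$ is the Alexander polynomial of $K$, whose value at $1$ is $\pm1$.
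\end{proof}

\section{The case with orientable foliations}\label{orientable}

We divide Theorem \ref{thmB} according to whether the foliations of $\psi$ are orientable on the interior of $S$. The orientable case comes down to a sign.

\begin{subthm}\label{B1}
Theorem \ref{thmB} holds when the invariant foliations are orientable.
\end{subthm}
\begin{proof}
Suppose that $K$ is a counterexample, and let $\varphi$ be as in Corollary \ref{cap}. Write $q=\theta^2$. The form $\operatorname{Re}\theta$ orients the horizontal foliation, and the prongs at $p$ point alternately inward and outward. Since $\varphi$ shifts them by one step, it reverses this orientation, so $\varphi^*\operatorname{Re}\theta=-\lambda\operatorname{Re}\theta$. The nonzero harmonic form $\operatorname{Re}\theta$ has nonzero cohomology class, so $\chi(-\lambda)=0$. But $\lambda>1$, and Lemma \ref{charpoly} gives
\[
\chi(-\lambda)=\lambda^4+\lambda^3\pm\lambda^2+\lambda+1>0. \qedhere
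\]
\end{proof}

\section{The case with non-orientable foliations}\label{nonorientable}

This section supplies the other half of Theorem \ref{thmB}.

\begin{subthm}\label{B2}
Theorem \ref{thmB} holds when the invariant foliations are not orientable.
\end{subthm}

We will deduce it from Theorem \ref{thmC}. Throughout the section, $\varphi$ is any solitary pseudo-Anosov map of $\Sigma$ with non-orientable foliations, and $p$ is its fixed point. Since $\varphi$ also fixes $\iota(p)$, we have $\iota(p)=p$.

\subsection{A sphere that records the directions of leaves}

As $q$ is not a square, the forms in \eqref{factor} are linearly independent. Their ratio
\[
u=\omega_1/\omega_2:\Sigma\longrightarrow\sph
\]
is a M\"obius function of $s$, so it identifies $\Sigma/\iota$ with the Riemann sphere. The zero set of $q$ is $u^{-1}\{0,\infty\}$. Hence $\varphi$ descends to a homeomorphism $f$ of $\sph$ that preserves the set $\{0,\infty\}$. The differential $q$ descends too, acquiring a simple pole at each branch value of $u$ in $\cc^*$, and $f$ is pseudo-Anosov for this differential.

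Consider the set of unit horizontal vectors
\[
Z=\{\xi\in T\Sigma:\ \omega_1(\xi)\,\omega_2(\xi)=1\}.
\]
It contains two opposite vectors at each regular point of $q$. Three commuting maps act on $Z$: negation, the derivative of $\iota$ (still written $\iota$), and $\Phi=\lambda^{-1}d\varphi$. For $\xi\in Z$ based at $x$, we have
\[
\omega_1(\xi)^2=u(x),\qquad \omega_1(\iota\xi)=\omega_1(-\xi)=-\omega_1(\xi).
\]
So $\omega_1:Z\to\cc^*$ is a branched double cover whose fibers are the sets $\{\xi,-\iota\xi\}$. The map $\Phi$ permutes these fibers, and therefore induces a homeomorphism $G$ of $\cc^*$ with
\begin{equation}\label{G}
G(\omega_1(\xi))=\omega_1(\Phi\xi),\qquad G(-v)=-G(v),\qquad G(v)^2=f(v^2).
\end{equation}
By the last identity, $G$ extends to $\sph$, and $G$ and $-G$ are the two lifts of $f$ under $v\mapsto v^2$. Both are pseudo-Anosov for the pulled-back differential, so (F1) applies to them.

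\subsection{Points of period one and two}

\begin{lem}\label{one}
The map $f$ fixes $0$ and $\infty$. Its only possible fixed point in $\cc^*$ is $u(p)$, which then has index $0$.
\end{lem}
\begin{proof}
Since $\iota(p)=p$, the point $u(p)$ is a branch value. If it lies in $\cc^*$, it has one prong and so has index $0$, as does any fixed point of $\pm G$ above it. Every fixed point of $f$ is the square of a fixed point of $-G$ or of $G$. We examine these two maps in turn.

\smallskip
\emph{The map $-G$.} Suppose that $-G$ fixes $v\in\cc^*$, with $v^2\neq u(p)$. Write $v=\omega_1(\xi)$, where $\xi$ is based at a point $x\ne p$. By \eqref{G}, $-\Phi\xi$ is either $\xi$ or $-\iota\xi$. Since $\varphi(x)\neq x$, we must have $\Phi\xi=\iota\xi$ and $\iota(x)=\varphi(x)\neq x$. Thus $\iota\varphi$ fixes the regular point $x$ without rotating it. Moreover $u$ is a local homeomorphism at $x$, and squaring is one at $v$. Therefore
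\[
\Ind(-G,v)=\Ind(f,u(x))=\Ind(\iota\varphi,x)=-1 .
\]
The indices of $-G$ sum to $2$. No point of $\cc^*$ contributes positively, and $0$ and $\infty$ contribute at most $1$ each. It follows that $-G$ fixes both $0$ and $\infty$, and that no such $v$ exists. In particular, $f$ and $G$ also fix $0$ and $\infty$.

\smallskip
\emph{The map $G$.} We claim that every fixed point of $G$, including $0$ and $\infty$, is rotated. Suppose instead that $G$ preserves a prong $r$. A short open arc representing $r$ lies in $\cc^*$ and misses the branch values of $\omega_1:Z\to\cc^*$, so it has two lifts $X$ and $-\iota X$ to $Z$. The lift $X$ is a unit tangent field along a prong $\ell$ in $\Sigma$. As $\Phi$ covers $G$, we have either $\Phi X=X$ or $\iota\Phi X=-X$, as germs. In the first case $\varphi$ preserves $\ell$, although its only fixed point is rotated. In the second case $\iota\varphi$ preserves $\ell$ and exchanges its inward and outward directions, which is impossible because it fixes the endpoint. This proves the claim.

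Every fixed point of $G$ thus has index $1$. By (F2) there are exactly two, and they are $0$ and $\infty$.
\end{proof}

\begin{lem}\label{two}
Every fixed point $x\neq p$ of $\iota\varphi^2$ has index $-1$.
\end{lem}
\begin{proof}
First, $f$ does not fix $u(x)$. Otherwise $\varphi(x)=\iota(x)$, since $x\ne p$, and then $x=\iota\varphi^2(x)=\varphi(x)$, a contradiction. By Lemma \ref{one}, $u(x)$ therefore lies in $\cc^*$, so $x$ is a regular point. It remains to show that $x$ is not rotated.

Suppose that it is, and take $\xi\in Z$ based at $x$. Then $\Phi^2\xi=-\iota\xi$, so $v=\omega_1(\xi)$ satisfies $G^2(v)=v$, where $G^2=G\circ G$. Lift $G|_{\cc^*}$ through the exponential map to a homeomorphism $\widetilde G$ of $\cc$. The map $G$ fixes $0$ and $\infty$, so it acts trivially on $\pi_1(\cc^*)$. Since it also commutes with negation,
\[
\widetilde G(z+\pi i)=\widetilde G(z)+\pi i\qquad\text{for all }z\in\cc .
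\]
Write $v=e^w$. Then $\widetilde G^2(w)=w+2\pi i m$ for some $m\in\zz$, and the homeomorphism $H=\widetilde G-\pi i m$ satisfies
\[
H^2(w)=w,\qquad e^{2H(z)}=f(e^{2z})\quad\text{for all }z\in\cc .
\]
Because $f$ moves $e^{2w}=u(x)$, the points $w$ and $H(w)$ are distinct, and $H$ interchanges them. On the other hand, $H$ is a lift of $f|_{\cc^*}$, so by Lemma \ref{one} any fixed point of $H$ is isolated and has index $0$. This contradicts Lemma \ref{brouwer}.
\end{proof}

\subsection{The proofs of Theorems \ref{thmC}, \ref{B2} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $a=a(\varphi)\le1$. The map $\varphi_1=\iota\varphi^2$ is pseudo-Anosov, with the same differential $q$, and acts on homology by $-\varphi_*^2$. We claim that $\varphi_1$ is solitary and that $a(\varphi_1)=1$.

Lemma \ref{charpoly} gives $\tr(\varphi_*^2)=1-2a$. Let $N$ be the number of fixed points of $\varphi_1$ other than $p$. By (F1), (F2) and Lemma \ref{two},
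\[
1\ \le\ 3-2a\ =\ 2+\tr(\varphi_*^2)\ =\ \Ind(\varphi_1,p)-N\ \le\ 1-N .
\]
Hence $N=0$, $\Ind(\varphi_1,p)=1$ and $a=1$. So $\varphi_1$ is solitary, and
\[
a(\varphi_1)=\det(I+\varphi_*^2)=\chi(i)\chi(-i)=(2-a)^2=1,
\]
as claimed.

We may now repeat the argument with $\varphi_1$ in place of $\varphi$. By induction, $\varphi_k=\iota\varphi^{2^k}$ is solitary for every $k\geq1$. This map descends to $f^{2^k}$, which by Lemma \ref{one} has at most three fixed points. Therefore $\varphi^{2^k}$ has at most six fixed points for every $k$, contradicting (F3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{B2} and \ref{thmB}]
By Corollary \ref{cap}, a counterexample to Theorem \ref{B2} would give a solitary map $\varphi$ with non-orientable foliations and $a(\varphi)=\pm1$. Theorem \ref{thmC} excludes this. Theorems \ref{B1} and \ref{B2} together give Theorem \ref{thmB}.
\end{proof}

\end{document}
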